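\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\e}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\sang}[1]{\langle #1\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Quantum ergodic eigenbases of Cayley graphs from second moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short second moment proof of the theorem of Naor, Sah, Sawhney and
Zhao that a Cayley graph has a quantum ergodic eigenbasis whenever the
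dimensions of the irreducible representations of the group have a small sum.
The proof needs neither concentration of measure nor a net of test functions,
and the basis that it produces is real.
\end{abstract}

\maketitle

\section{Introduction}

Our purpose is to give an elementary proof of the following theorem of Naor,
Sah, Sawhney and Zhao~\cite[Theorem~1]{NSSZ23}. Their statement has an
unspecified universal constant in place of $1/18$, and it allows the
eigenfunctions to be complex-valued.

\begin{theorem}\label{thm:main}
Fix $\e>0$ and a finite group $G$ for which
\begin{equation}\label{eq:assumption}
\sum_{\sigma\in\wh G}d_\sigma\le\frac{\e^2}{18}|G|.
\end{equation}
Every Cayley graph on $G$ then admits an orthonormal eigenbasis $\cB$ of
real-valued functions such that
\begin{equation}\label{eq:QE}
\forall f\colon G\to\C,\qquad
\E_{\phi\in\cB}\Big[\big|\E_{x\in G}\big[f(x)|\phi(x)|^2\big]-\E f\big|\Big]
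\le\e\|f\|_2.
\end{equation}
\end{theorem}

Here $\wh G$ lists the irreducible complex representations of $G$ up to
equivalence, and $d_\sigma$ is the dimension of $\sigma$. The Cayley graph of a
symmetric generating set $\mathfrak S\subseteq G$ joins $x,y\in G$ when
$xy^{-1}\in\mathfrak S$. Eigenvalues and eigenfunctions of a graph are those of
its adjacency matrix. As in~\cite{NSSZ23}, the symbol $\E$ stands for the
uniform average over a finite set, and functions on such a set are measured by
$\sang{f,g}=\E[\overline fg]$ and $\|f\|_p=(\E[|f|^p])^{1/p}$. We will reserve
$\bE$ for expectation over our random choices.

The argument is most naturally stated for graphs that are vertex-transitive,
i.e., whose automorphisms can send any vertex to any other. It controls the
squares of the errors that appear in~\eqref{eq:QE}.

\begin{theorem}\label{thm:transitive}
Let $X$ be a vertex-transitive graph with $n$ vertices and $m$ distinct
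eigenvalues. Then, $X$ has an orthonormal eigenbasis $\cB$ of real-valued
functions such that
\begin{equation}\label{eq:variance}
\forall f\colon X\to\C,\qquad
\sum_{\phi\in\cB}\big|\E[f\phi^2]-\E f\big|^2\le\big(2m+16\sqrt n\big)\|f\|_2^2.
\end{equation}
\end{theorem}

Theorem~\ref{thm:main} follows from this and two textbook
facts~\cite[Chapter~2]{Ser77}: the regular representation of $G$ is a direct sum
of irreducible representations, and $\sum_{\sigma\in\wh G}d_\sigma^2=|G|$.

\begin{proof}[Deduction of Theorem~\ref{thm:main} from Theorem~\ref{thm:transitive}]
Write $n=|G|$ and $D=\sum_{\sigma\in\wh G}d_\sigma$. Right translations are
automorphisms of a Cayley graph, so it is vertex-transitive. Its adjacency matrix
is the image of $\sum_{s\in\mathfrak S}s$ under the left regular representation.
Each of its eigenvalues is therefore an eigenvalue of the $d_\sigma\times d_\sigma$
matrix $\sum_{s\in\mathfrak S}\sigma(s)$ for some $\sigma\in\wh G$, whence
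$m\le D$. Also, $n=\sum_{\sigma\in\wh G}d_\sigma^2\le D^2$. Thus
$2m+16\sqrt n\le18D\le\e^2n$, and~\eqref{eq:QE} follows from~\eqref{eq:variance}
by Cauchy--Schwarz.
\end{proof}

The proof in~\cite{NSSZ23}, which is the only earlier one that we know, builds a
random basis from matrix coefficients. It shows that a fixed $f$
violates~\eqref{eq:QE} with probability exponentially small in $n$, using Schur
orthogonality, a Lipschitz estimate along geodesics, and the logarithmic Sobolev
inequality on products of unitary groups. A union bound over a net of $5^{2n}$
functions then treats all $f$ at once.

We will instead use the fact that the left hand side of~\eqref{eq:variance} is a
quadratic form in $f$, so that a single operator accounts for all the test
functions. For a random basis this operator is a sum of independent terms, one
for each eigenspace. Its mean has norm at most $2m$, and its deviation from the
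mean is typically $O(\sqrt n)$ even in the Hilbert--Schmidt norm. As we just saw,
an error of order $\sqrt n$ costs nothing in Theorem~\ref{thm:main}. This method
does not recover the exponentially small failure probability that is obtained in
the course of the proof in~\cite{NSSZ23}, and we do not revisit the separate
impossibility result~\cite[Theorem~3]{NSSZ23}.

Several of the ingredients have precedents. Rotating each eigenspace at random
goes back to Zelditch's work on the sphere~\cite{Zel92}, and the
estimate~\eqref{eq:mean} below is a version of his variance computation. Random
eigenbases of Cayley graphs were studied in~\cite{SSZ22,MTZ23}. Burq and
Letrouit~\cite{BL26} reproved results of those works without representation
theory by exploiting the identity~\eqref{eq:flat}, as we will; the
equidistribution theorems of~\cite{MTZ23,BL26} concern a list of test functions
that is fixed before the basis is chosen. The relation~\eqref{eq:rotation}
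between diagonal and off-diagonal matrix elements is known in the physics
literature~\cite{FK19}. Finally, it is a standard device to control a sum of
independent matrices through its Hilbert--Schmidt variance; see
e.g.~\cite{DKM06}. What we add is the observation that this device can replace
both the concentration and the net, together with the
estimate~\eqref{eq:fluctuation} that makes this possible. All that we need is
proved below.

\section{Proof of Theorem~\ref{thm:transitive}}

Splitting $f$ into its real and imaginary parts splits both sides
of~\eqref{eq:variance} additively, so from now on all functions will be
real-valued. For an operator $T$ on $(\R^X,\sang{\cdot,\cdot})$, recall that
$\|T\|_\HS=(\Tr[T^*T])^{1/2}$ is a Hilbertian norm that dominates the operator
norm.

Let $V\subseteq\R^X$ be an eigenspace of $X$, with orthonormal basis
$\psi_1,\ldots,\psi_d$. The function $\psi_1^2+\ldots+\psi_d^2$ is unaffected by
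an orthogonal change of basis. Every automorphism of $X$ induces such a change of
basis, so by vertex-transitivity this function is constant. Its average is $d$,
and therefore
\begin{equation}\label{eq:flat}
\forall x\in X,\qquad\sum_{k=1}^d\psi_k(x)^2=d.
\end{equation}
By a \emph{random basis} of $V$ we will mean the orthonormal basis
$\phi_k=\sum_{j=1}^dU_{kj}\psi_j$, $k\in\{1,\ldots,d\}$, where $U$ is a
Haar-distributed $d\times d$ orthogonal matrix. It too satisfies~\eqref{eq:flat},
and its distribution is preserved by any fixed orthogonal change of basis. We will
need two estimates for it, which are proved in Section~\ref{sec:moments}.

\begin{lemma}\label{lem:moments}
Let $\phi_1,\ldots,\phi_d$ be a random basis of an eigenspace of $X$, and write
$g_k=\phi_k^2-1$. Then,
\begin{equation}\label{eq:mean}
\forall f\colon X\to\R,\qquad\bE\sum_{k=1}^d\sang{f,g_k}^2\le2\|f\|_2^2,
\end{equation}
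and
\begin{equation}\label{eq:fluctuation}
\bE\sum_{j=1}^d\sum_{k=1}^d\sang{g_j,g_k}^2\le256d.
\end{equation}
\end{lemma}

\begin{proof}[Deduction of Theorem~\ref{thm:transitive} from Lemma~\ref{lem:moments}]
Choose independent random bases of the $m$ eigenspaces of $X$, and let $\cB$ be
their union. For each eigenspace $V$, with $g_k$ as in Lemma~\ref{lem:moments},
define a self-adjoint operator $T_V$ on $\R^X$ by
$$
T_Vf=\sum_{k=1}^{\dim V}\sang{f,g_k}g_k,\qquad\text{so that}\qquad
\|T_V\|_\HS^2=\sum_{j,k=1}^{\dim V}\sang{g_j,g_k}^2.
$$
Put $T=\sum_VT_V$. The left hand side of~\eqref{eq:variance} equals $\sang{f,Tf}$.
Variances of independent random vectors add, so~\eqref{eq:fluctuation} gives
$$
\bE\|T-\bE T\|_\HS^2=\sum_V\bE\|T_V-\bE T_V\|_\HS^2\le\sum_V\bE\|T_V\|_\HS^2
\le256\sum_V\dim V=256n.
$$
We can therefore fix a realization of $\cB$ for which
$\|T-\bE T\|_\HS\le16\sqrt n$. Summing~\eqref{eq:mean} over the eigenspaces, we
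conclude that every $f\colon X\to\R$ satisfies
$$
\sang{f,Tf}=\sang{f,(\bE T)f}+\sang{f,(T-\bE T)f}
\le2m\|f\|_2^2+16\sqrt n\|f\|_2^2.\qedhere
$$
\end{proof}

\subsection{Moments}\label{sec:moments}
The idea behind Lemma~\ref{lem:moments} is that $\phi_k^2-\phi_l^2$ is distributed
like $2\phi_k\phi_l$, and the products $\phi_k\phi_l$ can be handled by Bessel's
inequality.

\begin{proof}[Proof of Lemma~\ref{lem:moments}]
By~\eqref{eq:flat} we have $g_1+\ldots+g_d=0$. Hence, for every realization of the
basis and every $f\colon X\to\R$,
\begin{equation}\label{eq:differences}
\sum_{k=1}^d\sang{f,g_k}^2=\frac1d\sum_{k<l}\sang{f,g_k-g_l}^2.
\end{equation}
Bessel's inequality and~\eqref{eq:flat} give, in the same generality,
\begin{equation}\label{eq:Bessel}
\frac4d\sum_{k<l}\sang{f,\phi_k\phi_l}^2
\le\frac2d\sum_{k=1}^d\sum_{l=1}^d\sang{f\phi_k,\phi_l}^2
\le\frac2d\sum_{k=1}^d\|f\phi_k\|_2^2=2\|f\|_2^2.
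\end{equation}
Fix $k<l$. Replacing $\phi_k$ and $\phi_l$ by $(\phi_k+\phi_l)/\sqrt2$ and
$(\phi_k-\phi_l)/\sqrt2$ preserves the distribution of the basis. It turns
$g_k-g_l$ into $2\phi_k\phi_l$ and leaves the other basis elements alone.
Consequently, if $f$ is deterministic, or if $f=g_j$ for some $j\notin\{k,l\}$,
then
\begin{equation}\label{eq:rotation}
\bE\sang{f,g_k-g_l}^2=4\,\bE\sang{f,\phi_k\phi_l}^2.
\end{equation}
Together, \eqref{eq:differences}, \eqref{eq:rotation} and~\eqref{eq:Bessel}
prove~\eqref{eq:mean}.

To prove~\eqref{eq:fluctuation} we will repeat this with $f=g_1$, for which we
need to bound the size of $g_k$. Let $\gamma$ be a standard Gaussian vector in
$\R^d$ and write $\theta=\sqrt d\gamma/|\gamma|$, where $|\cdot|$ is the usual
Euclidean length. By~\eqref{eq:flat}, for each $x\in X$ the vector
$(\phi_1(x),\ldots,\phi_d(x))$ is uniform on the sphere of radius $\sqrt d$, so
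$g_k(x)$ is distributed like $\theta_k^2-1$. Since $|\gamma|^2$ is independent of
$\theta$ and has mean $d$, we have $\theta_k^2-1=\bE[\gamma_k^2-1\mid\theta]$. Two
applications of Jensen's inequality now yield
\begin{equation}\label{eq:size}
\bE\|g_k\|_2^4\le\bE\|g_k\|_4^4=\bE(\theta_k^2-1)^4\le\bE(\gamma_k^2-1)^4
=105-4\cdot15+6\cdot3-4+1=60.
\end{equation}

Take $f=g_1$ in~\eqref{eq:differences}. The identity~\eqref{eq:rotation} applies to
all the pairs with $2\le k<l$, so by~\eqref{eq:Bessel} and~\eqref{eq:size} their
total contribution has expectation at most
$2\,\bE\|g_1\|_2^2\le2\sqrt{60}<16$. Each of the remaining $d-1$ pairs satisfies,
by Cauchy--Schwarz and~\eqref{eq:size},
$$
\bE\sang{g_1,g_1-g_l}^2
\le2\,\bE\|g_1\|_2^4+2\,\bE\big[\|g_1\|_2^2\|g_l\|_2^2\big]\le240.
$$
Due to the factor $1/d$ in~\eqref{eq:differences}, it follows that
$\bE\sum_{k=1}^d\sang{g_1,g_k}^2\le16+240=256$. By symmetry the same bound holds
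with any $g_j$ in place of $g_1$, and summing over $j$
gives~\eqref{eq:fluctuation}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BL26}
N.~Burq and C.~Letrouit, \emph{Delocalized eigenvectors of transitive graphs and
beyond}, J. Spectr. Theory \textbf{16} (2026), 145--181.

\bibitem{DKM06}
P.~Drineas, R.~Kannan, and M.~W. Mahoney, \emph{Fast Monte Carlo algorithms for
matrices I: Approximating matrix multiplication}, SIAM J. Comput. \textbf{36}
(2006), 132--157.

\bibitem{FK19}
L.~Foini and J.~Kurchan, \emph{Eigenstate thermalization and rotational invariance
in ergodic quantum systems}, Phys. Rev. Lett. \textbf{123} (2019), 260601.

\bibitem{MTZ23}
M.~Magee, J.~Thomas, and Y.~Zhao, \emph{Quantum unique ergodicity for Cayley graphs
of quasirandom groups}, Comm. Math. Phys. \textbf{402} (2023), 3021--3044.

\bibitem{NSSZ23}
A.~Naor, A.~Sah, M.~Sawhney, and Y.~Zhao, \emph{Cayley graphs that have a quantum
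ergodic eigenbasis}, Israel J. Math. \textbf{256} (2023), 599--617. Theorem numbers
refer to arXiv:2207.05527.

\bibitem{SSZ22}
A.~Sah, M.~Sawhney, and Y.~Zhao, \emph{Cayley graphs without a bounded eigenbasis},
Int. Math. Res. Not. IMRN (2022), no.~8, 6157--6185.

\bibitem{Ser77}
J.-P. Serre, \emph{Linear representations of finite groups}, Graduate Texts in
Mathematics, vol.~42, Springer, 1977.

\bibitem{Zel92}
S.~Zelditch, \emph{Quantum ergodicity on the sphere}, Comm. Math. Phys.
\textbf{146} (1992), 61--71.

\end{thebibliography}

\end{document}
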